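\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\mv}{mv}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Large lattice Delone simplices by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Santos, Sch\"urmann and Vallentin used Hadamard matrices and binary codes
to show that the relative volume of a lattice Delone simplex can be
super-exponential in its dimension $d$. We prove their bound using only a
triangular matrix and rounding to the nearest integer. The same argument
improves the bound by a factor $2^{d-o(d)}$.
\end{abstract}

\maketitle

\section*{Background}

A $d$-simplex with vertices in a lattice $\Lambda\subset\R^d$ is a
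\textit{Delone simplex} if all other points of $\Lambda$ lie strictly
outside its circumsphere. Such simplices are the cells of the generic
Delone subdivisions, on which Voronoi \cite{Vor08} based a reduction theory
of positive definite quadratic forms.

We work in lattice coordinates and describe spheres by their equations, as
in Erdahl \cite{Erd92}. Call a quadratic polynomial $q$ on $\R^d$ a
\textit{certificate} for a set $X\subset\Z^d$ if its quadratic part is
positive definite and
\[
q=0\ \text{ on } X,\qquad q>0\ \text{ on } \Z^d\setminus X.
\]
Completing the square gives $q(\vec x)=\|A(\vec x-\vec z)\|^2-r^2$ with $A$
invertible. Hence a $d$-simplex with vertices in $\Z^d$ is mapped by some
$A$ to a Delone simplex of $A\Z^d$ exactly when its vertex set has a
certificate. In this case we call the simplex itself Delone.

\section*{Lower bounds for the relative volume}

The \textit{relative volume} of a simplex with vertices
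$\vec v_0,\dots,\vec v_d\in\Z^d$ is
$|\det(\vec v_1-\vec v_0,\dots,\vec v_d-\vec v_0)|$. Delone \cite{Del37}
asked for its largest value $\mv(d)$ among Delone simplices. The answer is
$1$ for $d\le4$, and it is $2$, $3$ and $5$ for $d=5$, $6$ and $7$, by work
of Baranovskii \cite{Bar73}, Baranovskii and Ryshkov \cite{BR98}, and
Dutour Sikiri\'c \cite{Dut17}, respectively.

Lower bounds linear in $d$ were found by Ryshkov \cite{Rys76} and by Erdahl
and Rybnikov \cite{ER02}. Santos, Sch\"urmann and Vallentin \cite{SSV07}
then proved that $\mv$ is supermultiplicative and that
\begin{equation}\label{ssv}
\mv(d)\ge (d+1)^{(d+3)/2}/4^d\qquad\text{for } d=2^n-1.
\end{equation}
Their proof of the first statement appeals to Voronoi's theory. For
\eqref{ssv}, their main result, they convert Sylvester's Hadamard matrix
into a $0/1$ simplex, use that its vertices form a linear code, lift the
code to a lattice, and compare the determinants of simplex and lattice. We
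know of no other proof of \eqref{ssv}.

Here both statements are proved directly from the definition of a
certificate, and the second in a stronger form. Put
\[
h_1=1,\qquad h_j=2^{j-1}-1\quad(j\ge2),
\]
and let $s(k)$ be the number of ones in the binary expansion of $k$.

\begin{theorem}[\cite{SSV07}]\label{thm:product}
The inequality $\mv(d_1+d_2)\ge\mv(d_1)\mv(d_2)$ holds for all
$d_1,d_2\ge1$.
\end{theorem}

\begin{theorem}\label{thm:main}
If $d=2^n-1$, then
\[
\mv(d)\ \ge\ \prod_{j=1}^n h_j^{\binom nj}\ \ge\
\frac{(d+1)^{(d+3)/2}}{4^d}.
\]
More generally, $\mv(d)\ge h_{s(1)}h_{s(2)}\cdots h_{s(d)}$ for all $d\ge1$.
\end{theorem}

The two proofs are independent of each other. In Theorem~\ref{thm:main} the
lattice is $\Z^d$ and the vertices form a triangular matrix, so the volume
can be read off the diagonal. The only fact behind the Delone property is
that $\prod_{i\in S}(t_i-\frac12)$ has constant absolute value on
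$\{0,1\}^n$.

For $d=7$ and $d=15$ we obtain the volumes $3$ and $567$, where \eqref{ssv}
gives $2$ and $64$. We also obtain $\mv(23)\ge3^7\cdot7^2=107163$, to be
compared with the bound $\mv(24)\ge20480$ that \cite{SSV07} takes from the
Leech lattice. Asymptotically the gain over \eqref{ssv} is a factor
$2^{d-o(d)}$:

\begin{corollary}\label{cor:gain}
If $d=2^n-1$, then $\mv(d)\ge(d+1)^{(d+1)/2}\big/\,2^{\,d+4(3/2)^n}$.
\end{corollary}

\begin{proof}
Since $1-u\ge4^{-u}$ for $0\le u\le\frac12$, we have
$\log_2h_j\ge j-1-4\cdot2^{-j}$ for $j\ge2$, and this also holds for $j=1$.
Multiply by $\binom nj$ and sum over $1\le j\le n$. The result is at least
$n2^{n-1}-d-4(3/2)^n$.
\end{proof}

The order of growth established in \cite{SSV07} follows as well.

\begin{corollary}\label{cor:all}
For all $d\ge1$,
\[
\left(\frac{d+1}{64}\right)^{(d+1)/2}\le\mv(d)\le d!\,.
\]
In particular, $\log\mv(d)\in\Theta(d\log d)$.
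\end{corollary}

\begin{proof}
Let $N=d+1$ and $m=\lfloor\log_2N\rfloor$. Among $0,\dots,d$, at least
$(N-2^j)/2$ numbers have a one in the binary place of value $2^j$. Summing
over $0\le j<m$ gives
\[
\sum_{k=1}^d s(k)\ \ge\ \frac{(m-1)N}{2}\ \ge\ \frac N2(\log_2N-2).
\]
The lower bound now follows from $h_j\ge2^{j-2}$. For the upper bound, the
integer translates of a Delone simplex are cells of one Delone subdivision.
They do not overlap, so the simplex has Euclidean volume at most~$1$.
\end{proof}

\section*{Proof of Theorem 1}

For $i=1,2$ let $q_i$ be a certificate for the vertex set
$X_i\subset\Z^{d_i}$ of a Delone simplex of relative volume $\mv(d_i)$. We
may assume $\vec0\in X_i$. Let $\ell_i$ be the linear form with value $1$
at the other vertices, and consider
\[
q(\vec x,\vec y)=q_1(\vec x)+q_2(\vec y)
+\varepsilon\,\ell_1(\vec x)\ell_2(\vec y).
\]
On the lattice points outside $X_1\times X_2$, the sum $q_1+q_2$ is
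positive and grows quadratically, so $\ell_1\ell_2/(q_1+q_2)$ is bounded
there. For small $\varepsilon>0$, therefore, $q$ is positive at these
points and has positive definite quadratic part. On $X_1\times X_2$ it
equals $0$ if $\vec x=\vec0$ or $\vec y=\vec0$, and $\varepsilon$
otherwise. Thus $q$ is a certificate for
$(X_1\times\{\vec0\})\cup(\{\vec0\}\times X_2)$. The nonzero points of this
set form a block diagonal matrix with determinant
$\pm\mv(d_1)\mv(d_2)$.\qed

\section*{Proof of Theorem 2}

Let $d=2^n-1$. Label the coordinates of $\R^d$ by the nonempty sets
$S\subseteq\{1,\dots,n\}$, in order of increasing size. Our vertices are
the $d+1$ points
\[
\vec v(\vec t)=\Bigl(h_{|S|}\prod_{i\in S}t_i\Bigr)_S\in\Z^d,
\qquad \vec t\in\{0,1\}^n.
\]
One of them is the origin. If $\vec t$ is the indicator vector of
$T\ne\emptyset$, then coordinate $S$ of $\vec v(\vec t)$ is $h_{|S|}$ for
$S\subseteq T$ and $0$ otherwise. So the other vertices form a triangular
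matrix, and the relative volume is $\prod_Sh_{|S|}$. As $h_1=1$ and
$h_j\ge2^{j-2}$, this is at least
$2^{\,n+\sum_S(|S|-2)}=2^{\,n+n2^{n-1}-2d}=(d+1)^{(d+3)/2}/4^d$.

Let $X_k$ be the projection of the vertex set to the first $k$ coordinates.
We find a certificate for $X_k$ by induction on $k=n,\dots,d$. For
$X_n=\{0,1\}^n$ take $\sum_i x_i(x_i-1)$. Now let $q$ be a certificate for
$X_k$ with $k<d$. Since $q$ tends to infinity, we may scale it so that
$q\ge1$ on $\Z^k\setminus X_k$. Let $S$ be the next label, put $h=h_{|S|}$,
and expand
\[
h\prod_{i\in S}\Bigl(t_i-\frac12\Bigr)=h\prod_{i\in S}t_i-\ell(\vec x),
\]
where $\vec x\in X_k$ is the projection of $\vec v(\vec t)$. Here $\ell$ is
an affine function on $\R^k$, because each lower monomial is constant or a
multiple of an earlier coordinate. For every $\vec t$, the left side has
absolute value $c=h/2^{|S|}<\frac12$. So the new coordinate
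$h\prod_{i\in S}t_i$ is the unique integer nearest to $\ell(\vec x)$, and
it always lies at distance $c$. Consequently
\[
q(\vec x)+\bigl(y-\ell(\vec x)\bigr)^2-c^2
\]
vanishes on $X_{k+1}$ and is positive on the rest of $X_k\times\Z$. At all
other lattice points it is at least $1-c^2>0$. Its quadratic part is
positive definite, so it is a certificate for $X_{k+1}$. This proves the
first assertion, and with it \eqref{ssv}.

For arbitrary $d$, choose $n$ with $d<2^n$ and identify each label $S$ with
the number $\sum_{i\in S}2^{i-1}$. Restrict the certificate just found to
the subspace where all coordinates with label greater than $d$ vanish. The
vertices in this subspace are the origin and those with $T\le d$. The
latter form a triangular matrix with diagonal entries
$h_{s(1)},\dots,h_{s(d)}$.\qed

\begin{remark}
For $n=3$ the vertices are
$(t_1,\,t_2,\,t_3,\,t_1t_2,\,t_1t_3,\,t_2t_3,\,3t_1t_2t_3)$. In the last
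step,
\[
\ell=\tfrac32(x_{12}+x_{13}+x_{23})-\tfrac34(x_1+x_2+x_3)+\tfrac38
\]
takes the values $\frac38,-\frac38,\frac38,\frac{21}8$ according as
$t_1+t_2+t_3=0,1,2,3$. These round to $0,0,0,3$, each with error $\frac38$.
\end{remark}

\section*{Remarks on related work}

\begin{enumerate}
\item
The closest construction is that of \cite{SSV07}, which was our starting
point. Our proof allows any integers $1\le h_j<2^{j-1}$ for $j\ge2$, and
the smaller choice $h_j=2^{j-2}$ gives their simplex in another basis. To
see this, apply the triangular map
\[
\vec x\longmapsto\Bigl(\sum_{i\in T}x_{\{i\}}
-2\sum_{S\subseteq T,\ |S|\ge2}(-1)^{|S|}x_S\Bigr)_{T\ne\emptyset}.
\]
It sends $\vec v(\vec t)$ to the code word with entries
$\frac12\bigl(1-\prod_{i\in T}(1-2t_i)\bigr)=\sum_{i\in T}t_i \bmod 2$. It
also sends $\Z^d$ into their lattice, and onto it because image and lattice
both have determinant $2^{d-n}$. So their simplex has rounding error
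$\frac14$ at each step, and our gain comes from letting the error approach
$\frac12$. The products $\prod_{i\in S}(t_i-\frac12)$ are, up to scalars,
rows of Sylvester's matrix, but we use neither their orthogonality nor
their group structure.

\item
The tools are not new. Replacing a product of binary variables by a new
variable, enforced by a quadratic penalty, goes back to Rosenberg
\cite{Ros75}; see also \cite{BG14}. Locating a closest lattice point by
rounding one coordinate at a time is the idea of Babai's nearest plane
method \cite{Bab86}. Perturbing a certificate by another quadratic
polynomial is standard; see for instance \cite[Section~3]{Dut17}. Our proof
of Theorem~\ref{thm:product} keeps the product of simplices used in
\cite{SSV07}, where the idea is credited to Haiman \cite{Hai91}, and
replaces the general theory by one explicit perturbation.

\item
Corollary~\ref{cor:all} places the lower and upper limits of
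$\log\mv(d)/(d\log d)$ in $[\frac12,1]$; the interval recorded in
\cite{SSV07} is $[\frac14,1]$. The arguments above do not decide whether
the two limits agree.
\end{enumerate}

\end{document}
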